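\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{property}[theorem]{Property}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\title{An Even Simpler Reduction to\\ Exact Triangle with Few Zero-Weight $4$-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Chan and Xu [SOSA 2024] that Exact Triangle reduces to its special case with few zero-weight $4$-cycles. This special case leads on to $4$-Cycle Enumeration, approximate distance oracles and other problems, by work of Jin and Xu [STOC 2023].

Chan and Xu's reduction peels off edges in rounds, estimates three different cycle counts by sampling, and falls back on brute force for subproblems that still have too many cycles. Ours has no rounds, no estimates and no fallback. It runs two independent steps, and an inequality about a single edge shows that one of them is likely to find the triangle. The resulting exponent is slightly better, and with some extra work the reduction can be made deterministic.
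\end{abstract}

\section{Introduction}

This paper simplifies a reduction at the heart of the ``short cycle removal'' technique in fine-grained complexity.

The input to the Exact Triangle problem is a graph on $n$ nodes with integer edge weights of absolute value $n^{O(1)}$, and the question is whether some triangle has total weight $0$. Both $3$SUM and APSP reduce to it \cite{VW13,VW18}. The \emph{Exact Triangle hypothesis} asserts that it needs $n^{3-o(1)}$ time on a Word-RAM with $O(\log n)$-bit words, even with randomization.

Alman and Vassilevska Williams \cite{AV26} recently refuted this hypothesis with an $O(n^{2.9983})$-time algorithm. The content of a lower bound under the hypothesis is therefore the reduction behind it, which turns any speedup for the target problem into a speedup for Exact Triangle. We state our results in this stronger, quantitative form, and we make no use of the new algorithm.

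\paragraph{Exact Triangle with few zero-weight $4$-cycles.}
Short cycle removal was introduced by Abboud, Bringmann, Khoury and Zamir \cite{ABKZ22}. Jin and Xu \cite{JX23} and, independently, Abboud, Bringmann and Fischer \cite{ABF23} sharpened it with additive combinatorics, obtaining reductions from $3$SUM to problems such as $4$-Cycle Enumeration and Offline Approximate Distance Oracle. Jin and Xu's route passes through Exact Triangle instances with few zero-weight $4$-cycles (Property~\ref{prop:few} below). Chan and Xu \cite[Theorem~2.2]{CX24} then reduced general Exact Triangle to such instances, without additive combinatorics. This is the theorem we reprove; to our knowledge, theirs is the simplest earlier reduction.

Their proof is driven by the total number of zero-weight $4$-cycles, which it estimates by sampling. While this number is large, a second sampling procedure locates an edge that lies on many of the cycles. We will call such an edge a \emph{pivot}. The edges opposite the pivot on these cycles are searched for zero-weight triangles by matrix multiplication and removed, and a new round begins. Once the number is small, the nodes are split into random buckets. A third sampling procedure then decides, for each triple of buckets, whether it is a legal instance or must be solved by brute force.

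\paragraph{The new reduction.}
We show that no cycle count needs to be known. We try a few pivots \emph{chosen blindly at random}. Separately, we split the nodes into random blocks and \emph{throw away, unchecked,} every edge on a nondegenerate zero-weight $4$-cycle between two blocks. Two observations make this work.
\begin{itemize}
\item Cleaning \emph{pairs} of blocks is enough: the number of zero-weight $4$-cycles in any \emph{triple} of blocks is then automatically small. There are so few pairs that we can clean them by exhaustive search, so every subproblem is legal by construction.
\item An edge that is likely to be thrown away lies on many zero-weight $4$-cycles, and so is likely to be opposite a random pivot. It suffices to apply this to the three edges of one zero-weight triangle. What happens to the rest of the graph is irrelevant.
\end{itemize}

We keep two ingredients from \cite{CX24}: the random partition, and the way a single pivot is processed, by Fredman's trick \cite{Fre76} and an Equality Product \cite{Mat91}. The latter combination, including its use on a random sample that hits all objects with many witnesses, appears in the work of Chan, Vassilevska Williams and Xu \cite{CVX23}. Deleting edges from the short cycles that remain in a random subgraph goes back to \cite{ABKZ22}. Our contribution is the pair of observations above, which replaces the rest of Chan and Xu's argument.

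\section{Exact Triangle with Few Zero-Weight \texorpdfstring{$4$}{4}-Cycles}

The instances we produce are directed graphs, in which the weight of a triangle or other closed walk is the sum of the weights of its arcs. They must satisfy the following condition from \cite{JX23,CX24}.

\begin{property}\label{prop:few}
For a weighted directed graph on $N$ nodes:
\begin{itemize}
\item \textbf{Antisymmetry}: The reverse of each arc is also an arc, and has the negated weight.
\item \textbf{Few zero-weight 4-cycles}: At most $N^3$ tuples $(i,j,k,\ell)$, with repeated nodes allowed, form a closed walk $i\to j\to k\to \ell\to i$ of weight $0$.
\end{itemize}
\end{property}

Let $\omega<3$ be a constant such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ time; one may take $\omega=2.372$ \cite{DWZ23}. Like Chan and Xu, we use one standard subroutine, the \emph{Equality Product} \cite{Mat91}: given $n\times n$ integer matrices $P$ and $Q$, one can find all pairs $(a,b)$ such that $P_{ac}=Q_{cb}$ for some $c$, deterministically in $O(n^{(3+\omega)/2})$ time.\footnote{For completeness, here is the proof. Let $r=\lceil n^{(3-\omega)/2}\rceil$. For each $c$, sort the $2n$ entries of column $c$ of $P$ and row $c$ of $Q$. The values occurring at most $n/r$ times give $O(n^2/r)$ pairs $(a,b)$, which we list. There are at most $2r$ other values $v$. All these $(c,v)$ together index the inner dimension of a Boolean product of size at most $n\times 2rn\times n$, with entries $[P_{ac}=v]$ and $[Q_{cb}=v]$. The total time is $O(n^2\log n+n^3/r+rn^\omega)$.}

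\begin{theorem}\label{thm:main}
Let $0<\eps\le 1$. If Exact Triangle on $N$-node graphs with Property~\ref{prop:few} can be solved in $O(N^{3-\eps})$ time, then Exact Triangle on arbitrary $n$-node graphs can be solved with high probability in time
\[
\tO\Bigl(n^{3-\frac{(3-\omega)\eps}{4+2\eps}}\Bigr).
\]
In particular, the Exact Triangle hypothesis implies an $N^{3-o(1)}$ lower bound for graphs with Property~\ref{prop:few}.
\end{theorem}

\begin{proof}
Let $s:=\lceil n^{(3-\omega)/(4+2\eps)}\rceil$. We may assume that the input is an undirected complete tripartite graph with weights $w$ and parts $A,B,C$ of size $n$, where $s$ divides $n$. (Take three copies of the node set, pad with dummy nodes, and give each absent edge a weight exceeding twice the largest absolute input weight.)

Say that two edges $ab$ and $a'b'$ in $A\times B$ \emph{match} if
\begin{equation}\label{eq:match}
w_{ab}+w_{a'b'}=w_{ab'}+w_{a'b}.
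\end{equation}
Matches within $B\times C$ and within $C\times A$ are defined in the same way. We run the following two steps independently, each on the original graph, and answer yes if either detects a zero-weight triangle.

\paragraph{Step 1: Random pivots.}
From each of $A\times B$, $B\times C$ and $C\times A$, draw $3s^2$ edges independently and uniformly at random, and call them pivots. For each pivot, test whether some edge matching it lies in a zero-weight triangle. This takes one Equality Product: if $ab$ matches the pivot $a'b'$, then by \eqref{eq:match},
\[
w_{ab}+w_{bc}+w_{ca}=0
\quad\iff\quad
\underbrace{w_{ab'}+w_{ca}}_{P_{ac}}=\underbrace{w_{a'b'}-w_{a'b}-w_{bc}}_{Q_{cb}}.
\]

\paragraph{Step 2: Random blocks.}
Partition $A$, $B$ and $C$ into blocks of size $s$, independently and uniformly at random. Simultaneously delete every edge that matches some node-disjoint edge between the same two blocks. For each triple of blocks $X\subseteq A$, $Y\subseteq B$, $Z\subseteq C$, orient the surviving edges as $X\to Y\to Z\to X$, add the reverse arcs with negated weights, and add $s$ isolated nodes. Run the assumed algorithm on this graph with $N=4s$ nodes. Every triangle in it has its original weight up to sign.

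\paragraph{Every instance has Property~\ref{prop:few}.}
Antisymmetry holds by construction. In a zero-weight closed walk $(i,j,k,\ell)$, two of the four nodes lie in the same block, and they are not consecutive. At the cost of a factor $2$, we count only the walks in which $i$ and $k$ share a block. At most $3s\cdot(2s)^2=12s^3$ of them have $i=k$.

If $i\ne k$, there are at most $3s\cdot 2s\cdot s$ choices for $(i,j,k)$, and each of the other two blocks offers at most one choice for $\ell$. Indeed, two choices $\ell\ne\ell'$ in one block would give $w_{k\ell}-w_{i\ell}=w_{k\ell'}-w_{i\ell'}$, so the disjoint edges $i\ell$ and $k\ell'$ would match and would have been deleted. The total is thus at most $2(12s^3+12s^3)<(4s)^3$.

\paragraph{Correctness.}
Both steps detect only zero-weight triangles of the input. Conversely, fix such a triangle. Step~1 answers yes if one of its edges matches a pivot, and Step~2 answers yes if none of its edges is deleted. So we can fail only if one of its edges is \emph{lost}, meaning that it is deleted and matches no pivot.

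Suppose that the edge $ab$ matches $pn^2$ edges. A fixed edge $a'b'$ disjoint from $ab$ joins the same two blocks with probability $(\frac{s-1}{n-1})^2\le s^2/n^2$, so $ab$ is deleted with probability at most $ps^2$. As the steps are independent,
\[
\Pr[ab\text{ is lost}]\;\le\; ps^2\,(1-p)^{3s^2}\;\le\; ps^2\,e^{-3ps^2}\;\le\;\frac{1}{3e},
\]
whatever the value of $p$, since $xe^{-x}\le 1/e$. The same holds for the other two edges, so we fail with probability at most $1/e$. Repeating $O(\log n)$ times makes this polynomially small. (If the assumed algorithm can err, replace each call by the majority of $O(\log n)$ calls.)

\paragraph{Running time.}
Step~1 takes $O(s^2n^{(3+\omega)/2})$ time. Step~2 finds the edges to delete by exhaustive search in $O(s^2n^2)$ time. It then builds and solves $(n/s)^3$ instances, whose weights are polynomial in $N$ because $s=n^{\Omega(1)}$. The total is
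\[
\tO\bigl(s^2n^{(3+\omega)/2}+n^3/s^{\eps}\bigr),
\]
which is the claimed bound by our choice of $s$.
\end{proof}

\subsection{Discussion and Further Consequences}

The simplification costs nothing in running time. Chan and Xu's analysis has two parameters $x$ and $\delta$, and its dominant terms are $n^{3+2x-\delta}$, $n^{3-\eps x}$ and $n^{\delta+(3+\omega)/2}$.\footnote{The arXiv version of \cite{CX24} prints the middle term as $n^{3-3\eps x}$, but it arises as $n^{3-3x}\cdot n^{(3-\eps)x}=n^{3-\eps x}$. This does not affect their theorem.} The best choice of parameters saves $\frac{(3-\omega)\eps}{4+4\eps}$ in the exponent, against $\frac{(3-\omega)\eps}{4+2\eps}$ in Theorem~\ref{thm:main}. In addition, our time bound holds in the worst case, and our instances satisfy Property~\ref{prop:few} for every outcome of the random choices.

Because cycles are inspected only between pairs of blocks, the reduction is also easy to derandomize, at the price of a smaller saving. For the analogous step from $3$SUM, Fischer, Jin and Xu \cite{FJX25} obtained a deterministic reduction by derandomizing the Balog--Szemer\'edi--Gowers theorem. Here it suffices to pick the pivots greedily, as in \cite{CX24} but within small groups, and to use parallel lines as blocks. We do not optimize the exponent.

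\begin{theorem}
If the algorithm assumed in Theorem~\ref{thm:main} is deterministic, then Exact Triangle can be solved deterministically in $O(n^{3-\eps/45})$ time.
\end{theorem}

\begin{proof}
Let $s=\Theta(n^{1/45})$ be a prime and let $m:=s^{14}$. Make the input complete tripartite as before, with $m$ dividing $n$. Split each part arbitrarily into \emph{groups} of $m$ nodes, and identify each group with $\mathbb{F}_s^{14}$.

\paragraph{Pivots.}
Consider every two groups $S,T$ from different parts. While some edge of $S\times T$ matches at least $m^2/s^3$ unmarked edges of $S\times T$, declare it a pivot and mark those edges. This yields at most $s^3$ pivots for $S\times T$, each found in $O(m^4)$ time, for a total of $O(n^2m^2s^3)=O(n^2s^{31})$ time. For each pivot and each group $U$ of the third part, run the test of Step~1 on $S\cup T\cup U$, in $O(m^{2.7})$ time. This decides whether any marked edge lies in a zero-weight triangle, in total time $O((n/m)^3s^3m^{2.7})=O(n^3/s)$.

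\paragraph{Blocks.}
Choose a nonzero vector of $\mathbb{F}_s^{14}$ for each of the three parts, and let the blocks of each group be the lines parallel to the vector of its part. Suppose for the moment that the three vectors are independent and uniformly random. Two distinct nodes of a group then share a block with probability $\frac{s-1}{m-1}\le s/m$. Each of the $3n^2$ edges matches fewer than $m^2/s^3$ unmarked edges between its own two groups. Hence the expected number of unmarked edges deleted by the rule of Step~2 is at most
\[
3n^2\cdot\frac{m^2}{s^3}\cdot\frac{s^2}{m^2}=\frac{3n^2}{s}.
\]
We find three vectors attaining this bound by trying all choices, in $O(m^3n^2s^2)=O(n^2s^{44})=O(n^3/s)$ time. We check all triangles through the deleted unmarked edges in $O(n^3/s)$ time, and complete Step~2 with these blocks in $O(n^3/s^\eps)$ time. The instances have Property~\ref{prop:few}, since our proof of that fact holds for any partition.

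Every triangle has a marked edge, has a deleted unmarked edge, or survives intact, so the answer is correct. The total time is $O(n^3/s^\eps)$.
\end{proof}

\end{document}
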